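\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\newcommand\m{{\operatorname{m}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof for the Mahler measure of $1+X+1/X+Y+1/Y$]{A short proof of the formula for the Mahler measure of $1+X+1/X+Y+1/Y$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, checkable by hand, of the theorem of Rogers and
Zudilin which expresses the Mahler measure of $1+X+X^{-1}+Y+Y^{-1}$
through the $L$-series of an elliptic curve of conductor~$15$.
\end{abstract}

\maketitle

%==================================================
\section{Introduction}
\label{s-intro}

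This note contains a short and complete proof of the identity
\begin{equation}\label{main}
\m(P)=\frac{15}{4\pi^2}L(E_{15},2),
\qquad P:=1+X+\frac1X+Y+\frac1Y.
\end{equation}
Here
\begin{equation*}
\m(P):=\int_0^1\!\!\int_0^1
\log|P(e^{2\pi i\theta_1},e^{2\pi i\theta_2})|\,\d\theta_1\,\d\theta_2
\end{equation*}
is the logarithmic Mahler measure, and $E_{15}$ is an elliptic curve of
conductor~$15$. Its $L$-series is that of the weight~$2$, level~$15$
cusp form~\cite{MO}
\begin{equation}\label{f}
f(q):=\eta(q)\eta(q^3)\eta(q^5)\eta(q^{15})=q-q^2-q^3-q^4+\dotsb,
\end{equation}
where $\eta(q):=q^{1/24}\prod_{n\ge1}(1-q^n)$. Deninger~\cite{De} predicted
\eqref{main} up to a rational factor, and Boyd~\cite{Bo} determined the
factor numerically. The first proof is due to Rogers and
Zudilin~\cite{RZ2}. It passes through modular equations of signature~$3$,
an elliptic parameterization found by computer, the Mahler measure of a
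knot polynomial, and a relation between two further Mahler measures.

The simplest proof known to us, and the one closest to ours, is Zudilin's
\cite[Example~1]{Zu}. He parameterizes the curve $P=0$ by modular units and
applies a general formula of Mellit and Brunault for regulator integrals;
see also \cite{Br} and \cite[Chap.~9]{BZ}. His proof of that formula uses the
transformation laws of generalized eta functions and of weight~$1$
Eisenstein series, together with two lemmas on Clausen's function which
take care of constant terms. To deduce \eqref{main} one needs three more
facts: the parameterization itself, the identification of Deninger's path
with a path between the cusps $\pm1/5$, and an identity between $f$ and a
sum of eight products of Eisenstein series of level~$225$. These three are
recorded in~\cite{Zu} without detailed proofs.

We borrow the modular units $x(q)$, $y(q)$ from~\cite{Zu}. We also borrow
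the change of variable which Rogers and Zudilin introduced in~\cite{RZ1},
and which drives the proof of the Mellit--Brunault formula. No result of
these papers is assumed. The simplification comes from two ideas.

The first is to leave Deninger's path and to work on the ray
\begin{equation}\label{ray}
q=e^{-2\pi i/3}e^{-2\pi t},\qquad 0<t<\infty.
\end{equation}
There $\arg x$ is an alternating series, which confines $x$ to the sector
$\pi/3<\arg x<\pi/2$. The sector contains no branch point of the curve, so
a single-valued primitive turns Jensen's formula into an integral
along~\eqref{ray}. No homology class has to be identified.

The second is to treat both units at once by means of one Dirichlet
character. The products $x$ and $y$ contain no factor $1-q^n$ with $3\mid n$,
so on the ray their moduli and arguments are simple character sums.
Poisson summation then does the work of the transformation laws, and it
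leaves no constant terms. What remains is the imaginary part of a single
product of two Eisenstein series, which is identified with $2f(q^3)$ by
computing four coefficients.

Apart from classical analysis, we quote only Weierstrass's three-term
theta relation and textbook facts on modular forms. They are stated where
they are used.

%==================================================
\section{Theta products and Poisson summation}
\label{sec2}

Let $\chi$ be the non-principal character modulo~$3$, and let $\lambda$ be
the character modulo~$5$ with $\lambda(2)=-i$. Their product
$\xi:=\chi\lambda$ is an even character modulo~$15$, with
\begin{equation*}
\xi(\pm1)=1,\quad \xi(\pm2)=i,\quad \xi(\pm4)=-1,\quad \xi(\pm7)=-i.
\end{equation*}
For $0<|q|<1$ and $0<j<15$ put
\begin{equation*}
[j]=[15-j]:=\prod_{n\ge0}(1-q^{15n+j})(1-q^{15n+15-j}),
\end{equation*}
and define
\begin{equation}\label{xy}
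\begin{aligned}
x&:=-q\frac{[1]}{[4]}=-q\prod_{n\ge1}(1-q^n)^{\Re\xi(n)},
\\
y&:=q\frac{[2]}{[7]}=q\prod_{n\ge1}(1-q^n)^{\Im\xi(n)}.
\end{aligned}
\end{equation}
The next lemma, and the two factorizations in its proof, are stated in an
equivalent form in \cite[Example~1 and \S\,4]{Zu}.

\begin{lemma}\label{param}
We have $1+x+1/x+y+1/y=0$.
\end{lemma}

\begin{proof}
Weierstrass's relation (\cite[eq.~(11.4.3)]{GR}, \cite{Ko}) with nome $q^{15}$
says that, for integers $0<a<b<c<d$ with $c+d<15$,
\begin{multline*}
[d+b][d-b][c+a][c-a]-[d+a][d-a][c+b][c-b]
\\
=q^{c-b}[d+c][d-c][b+a][b-a].
\end{multline*}
Take $(a,b,c,d)=(1,2,3,7)$ and $(1,2,4,6)$, and cancel the factor $[5]$:
\begin{equation*}
[6]\bigl([2][4]-[1][7]\bigr)=q[1][3][4],
\qquad
[3]\bigl([4][7]-q^2[1][2]\bigr)=[2][6][7].
\end{equation*}
In other words,
\begin{equation*}
x+y=q^2\frac{[1][3]}{[6][7]},
\qquad
1+xy=\frac{[2][6]}{[3][4]}.
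\end{equation*}
Hence $(x+y)(1+xy)=-xy$, and it remains to divide by~$xy$.
\end{proof}

We now regard $x$ and $y$ as functions of $t$ on the ray~\eqref{ray}. Define
\begin{align*}
\phi(t)&:=\sum_{k\ge1}\chi(k)e^{-2\pi kt}
=\frac{e^{-2\pi t}-e^{-4\pi t}}{1-e^{-6\pi t}},
\\
\psi(t)&:=\sum_{k\ge1}\chi^2(k)e^{-2\pi kt}
=\frac{e^{-2\pi t}+e^{-4\pi t}}{1-e^{-6\pi t}},
\end{align*}
and split the principal logarithm $\log(1-q)=\ell(t)+i\gamma(t)$ into its
real and imaginary parts:
\begin{equation*}
\ell(t)=-\sum_{k\ge1}\frac{\cos(2\pi k/3)}{k}e^{-2\pi kt},
\qquad
\gamma(t)=\frac{\sqrt3}{2}\sum_{k\ge1}\frac{\chi(k)}{k}e^{-2\pi kt}.
\end{equation*}
Since $\gamma'=-\pi\sqrt3\,\phi<0$, the function $\gamma$ decreases strictly
from $\gamma(0)=\pi/6$ to~$0$. For $3\nmid n$ we have
$\log(1-q^n)=\ell(nt)+i\chi(n)\gamma(nt)$. Therefore \eqref{xy} gives
\begin{align}
\rho(t)&:=\log|x|+i\log|y|
=-2\pi(1+i)t+\sum_{n\ge1}\xi(n)\ell(nt),
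\label{rho}\\
\sigma(t)&:=\frac{\d}{\d t}(\arg x-i\arg y)
=-\pi\sqrt3\sum_{n\ge1}n\chi(n)\overline{\xi(n)}\,\phi(nt).
\label{sigma}
\end{align}
It also gives
\begin{equation*}
\arg x=\frac\pi3+\gamma(t)-\gamma(4t)+\gamma(11t)-\gamma(14t)
+\gamma(16t)-\dotsb.
\end{equation*}
The signs alternate, because $\chi(n)\Re\xi(n)=1,-1,1,-1$ for
$n\equiv1,4,11,14\pmod{15}$ and $\Re\xi(n)=0$ otherwise. Consequently,
\begin{equation}\label{sector}
\frac\pi3<\arg x<\frac\pi2\qquad\text{for all $t>0$}.
\end{equation}

\begin{lemma}\label{poisson}
Let $\widehat\xi(m):=\sum_{r=1}^{15}\xi(r)\cos(2\pi rm/15)$. For $t>0$,
\begin{align}
\rho(t)&=-\frac12\sum_{m\ge1}\frac{\widehat\xi(m)}{m}\,
\psi\biggl(\frac m{45t}\biggr),
\label{P1}\\
\sum_{n\ge1}\xi(n)\phi(nt)
&=\frac1{15\sqrt3\,t}\sum_{m\ge1}\widehat\xi(m)\,
\phi\biggl(\frac m{45t}\biggr).
\label{P2}
\end{align}
In particular, $|x|\to1$ as $t\to0$.
\end{lemma}

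\begin{proof}
Suppose that $g$ is continuous on $[0,\infty)$, and that $g(s)$ and
$\widehat g(s):=2\int_0^\infty g(u)\cos(2\pi su)\,\d u$ are both $O(s^{-2})$
at infinity. Apply Poisson summation to the even extension of $g$ on each
residue class modulo~$15$. As $\xi$ is even and $\xi(0)=\widehat\xi(0)=0$, the
result is
\begin{equation}\label{PS}
\sum_{n\ge1}\xi(n)g(nt)
=\frac1{15t}\sum_{m\ge1}\widehat\xi(m)\,\widehat g\biggl(\frac m{15t}\biggr).
\end{equation}
For $s>0$, the Fourier series of $e^{-2\pi s\theta}$ on $0<\theta<1$ reads
\begin{equation*}
\frac1s+2\sum_{k\ge1}\frac{s\cos2\pi k\theta+k\sin2\pi k\theta}{k^2+s^2}
=\frac{2\pi e^{-2\pi s\theta}}{1-e^{-2\pi s}}.
\end{equation*}
The transform of $e^{-2\pi ku}$ is $k/(\pi(k^2+s^2))$. Adding and
subtracting the cases $\theta=1/3$ and $\theta=2/3$, we find
\begin{align*}
\widehat\ell(s)&=-\frac1\pi\sum_{k\ge1}\frac{\cos(2\pi k/3)}{k^2+s^2}
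=\frac1{2\pi s^2}-\frac{\psi(s/3)}{2s},
\\
\widehat\phi(s)&=\frac1\pi\sum_{k\ge1}\frac{k\chi(k)}{k^2+s^2}
=\frac{\phi(s/3)}{\sqrt3}.
\end{align*}
(Termwise integration is justified by absolute convergence for $\ell(u)$,
and for $\phi(u)$ by the bound $e^{-2\pi u}$ on the partial sums.)

Now \eqref{P2} is \eqref{PS} with $g=\phi$. For $g=\ell$ we use
$\sum_{m\ge1}m^{-2}\cos2\pi m\theta=\pi^2\bigl(\frac16-\theta(1-\theta)\bigr)$,
valid for $0\le\theta\le1$, to get
\begin{equation*}
\sum_{m\ge1}\frac{\widehat\xi(m)}{m^2}
=-\frac{2\pi^2}{15^2}(14+26i-44-56i)=\frac{4\pi^2}{15}(1+i).
\end{equation*}
Thus the term $1/(2\pi s^2)$ of $\widehat\ell$ contributes $2\pi(1+i)t$
to~\eqref{PS}. This cancels the linear term of~\eqref{rho} and
leaves~\eqref{P1}.
\end{proof}

%==================================================
\section{An integral for $\m(P)$ along the ray}
\label{sec3}

The passage from Jensen's formula to the differential form in~\eqref{dW}
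goes back to Deninger~\cite{De}. Thanks to~\eqref{sector}, one explicit
primitive of this form is all that we need.

\begin{proposition}\label{integral}
We have
\begin{equation}\label{mP}
\pi\,\m(P)=\Im\int_0^\infty\rho(t)\sigma(t)\,\d t.
\end{equation}
\end{proposition}

\begin{proof}
The integral converges absolutely, by \eqref{rho}, \eqref{sigma}
and~\eqref{P1}. The equation $P(z,-z/w)=0$ can be written as
\begin{equation}\label{quad}
w^2-(1+z+z^2)w+z^2=0.
\end{equation}
Its discriminant $(1-z+z^2)(1+3z+z^2)$ has the zeros $z_1,z_2=e^{\pm\pi i/3}$
and two negative zeros $z_3,z_4$. Let $S$ be the complex plane with the four
rays $\{rz_j:r>1\}$ removed. Using principal square roots, put
\begin{equation*}
w(z):=\frac12\biggl(1+z+z^2+\prod_{j=1}^4\sqrt{1-z/z_j}\biggr).
\end{equation*}
This solution of \eqref{quad} is continuous on $S$ and holomorphic in the
interior. It never vanishes, since $w=0$ forces $z=0$, whereas $w(0)=1$. As
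$S$ is star-shaped, there is a continuous logarithm
$\log w=\log|w|+i\arg w$ on $S$ which vanishes at~$0$. The function
\begin{equation*}
W(z):=\Im\int_0^1\log w(sz)\,\frac{\d s}{s}-\log|z|\,\arg w(z)
\end{equation*}
is continuous on $S\setminus\{0\}$ and tends to $0$ as $z\to0$. Also
$W(1)=0$, because $w>0$ on $[0,1]$. At interior points,
\begin{equation}\label{dW}
\d W=\log|w|\,\d\arg z-\log|z|\,\d\arg w.
\end{equation}

First let $z=e^{i\theta}$ with $0\le\theta<\pi$. The zeros of $P(z,Y)$ are
$-w/z$ and $-z/w$, and their sum is $-(1+2\cos\theta)$. So $|w|=1$ exactly
when $\theta\ge\pi/3$. Since $w(1)>1$, we have $|w|>1$ for $\theta<\pi/3$.
Jensen's formula and \eqref{dW} now show that
\begin{equation}\label{arc}
\pi\,\m(P)=\int_0^{\pi/3}\log|w(e^{i\theta})|\,\d\theta=W(e^{i\alpha})
\qquad\text{for $\pi/3\le\alpha\le\pi/2$}.
\end{equation}

Next let $z=x(t)$. By \eqref{sector}, this point stays in the interior
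of~$S$, where the two roots of \eqref{quad} are distinct. By
Lemma~\ref{param}, $-x/y$ is one of the roots. As $t\to\infty$ we have
$x\to0$ and $-x/y\to1$, so by continuity $w(x)=-x/y$ for all $t>0$. Then
\eqref{dW} becomes
\begin{equation*}
\d W(x)=\log|x|\,\d\arg y-\log|y|\,\d\arg x=-\Im(\rho\sigma)\,\d t.
\end{equation*}
As $t\to\infty$, $W(x)$ tends to~$0$. As $t\to0$, all limit points of $x$ lie
on the arc in~\eqref{arc}, by \eqref{sector} and Lemma~\ref{poisson}; hence
$W(x)$ tends to $\pi\,\m(P)$. Integration over $0<t<\infty$
gives~\eqref{mP}.
\end{proof}

%==================================================
\section{Reduction to the $L$-value}
\label{sec4}

From now on $q$ is again a free variable. Put
$g_N:=\sum_{d\mid N}\lambda(d)$ and
\begin{equation*}
U(q):=\sum_{N\ge1}\chi(N)g_Nq^N,
\qquad
V(q):=\sum_{N\ge1}\chi^2(N)g_Nq^N.
\end{equation*}
Collecting the terms with $nk=N$, we see that
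\begin{equation}\label{UV}
\sum_{n\ge1}\xi(n)\phi(ns)=U(e^{-2\pi s}),
\qquad
\sum_{n\ge1}\chi(n)\xi(n)\psi(ns)=V(e^{-2\pi s}).
\end{equation}
The cusp form \eqref{f} enters through the following identity, whose proof
we postpone for a moment.

\begin{lemma}\label{cusp}
For $0<q<1$ we have $\Im\bigl(U(q)\overline{V(q)}\bigr)=2f(q^3)$.
\end{lemma}

\begin{proposition}\label{swap}
We have
\begin{equation}\label{Lint}
\Im\int_0^\infty\rho(t)\sigma(t)\,\d t
=\pi\int_0^\infty f(e^{-6\pi s})\,\frac{\d s}{s}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{P1} by \eqref{sigma} and integrate term by term:
\begin{align*}
\int_0^\infty\rho\sigma\,\d t
&=\frac{\pi\sqrt3}{2}\sum_{m,n\ge1}\widehat\xi(m)\chi(n)\overline{\xi(n)}\,
\frac nm\int_0^\infty\psi\biggl(\frac m{45t}\biggr)\phi(nt)\,\d t
\\
\intertext{(substituting $t=m/(45ns)$, in the manner of \cite{RZ1})}
&=\frac{\pi\sqrt3}{90}\sum_{m,n\ge1}\widehat\xi(m)\chi(n)\overline{\xi(n)}
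\int_0^\infty\phi\biggl(\frac m{45s}\biggr)\psi(ns)\,\frac{\d s}{s^2}
\\
\intertext{(summing over $m$ and $n$ by \eqref{P2} and \eqref{UV})}
&=\frac\pi2\int_0^\infty U(e^{-2\pi s})\overline{V(e^{-2\pi s})}\,
\frac{\d s}{s}.
\end{align*}
To justify the two interchanges, note that $0<\phi<\psi$ and
\begin{equation*}
\sum_{n\ge1}\psi(ns)\le\sum_{N\ge1}Ne^{-2\pi Ns}=\frac1{4\sinh^2\pi s}.
\end{equation*}
Hence the double series in the second line, and with it the one in the
first, is dominated by a multiple of the convergent integral
$\int_0^\infty\bigl(s\sinh(\pi s)\sinh(\pi/(45s))\bigr)^{-2}\d s$.
Taking imaginary parts and applying Lemma~\ref{cusp}, we
obtain~\eqref{Lint}.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{cusp}}]
Write $M_k(N,\varepsilon)$ for the space of modular forms of weight~$k$ and
character $\varepsilon$ on $\Gamma_0(N)$. As $\lambda$ is odd and primitive,
Hecke's Eisenstein series $\frac12L(\lambda,0)+\sum_{N\ge1}g_Nq^N$ lies in
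$M_1(5,\lambda)$ \cite[Theorem~4.8.1]{DS}. If $\varepsilon$ has conductor
$N_0$, then twisting the coefficients by $\chi$ maps $M_k(N,\varepsilon)$ into
$M_k(\operatorname{lcm}(N,3N_0,9),\varepsilon\chi^2)$ \cite[Theorem~7.4]{Iw}.
Twisting once and twice shows that $U$ and $V$ lie in $M_1(45,\lambda)$.
Let a star denote conjugation of the coefficients. For the same reason, $U^*$
and $V^*$ lie in $M_1(45,\overline\lambda)$. Therefore
\begin{equation*}
F(q):=\frac1{2i}\bigl(U(q)V^*(q)-U^*(q)V(q)\bigr)-2f(q^3)
\end{equation*}
is a modular form of weight $2$ on $\Gamma_0(45)$. This group has
index~$72$, so by the valence formula $F$ vanishes identically as soon as
$F=O(q^{13})$.

Write $U=G_1-G_2$ and $V=G_1+G_2$, where $G_j$ is the sum of the terms
$g_Nq^N$ with $N\equiv j\pmod3$. Then
$UV^*-U^*V=2(G_1G_2^*-G_1^*G_2)$, and
\begin{align*}
G_1&=q-iq^4+(1-i)q^7+(1-i)q^{10}+O(q^{13}),
\\
G_2^*&=(1+i)q^2+q^5+2q^{11}+O(q^{14}),
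\\
G_1G_2^*&=(1+i)q^3+(2-i)q^6+(2-i)q^9+(5-i)q^{12}+O(q^{15}).
\end{align*}
The imaginary parts of the last four coefficients are $1,-1,-1,-1$, in
agreement with~\eqref{f}. Thus $F=0$, which for real $q$ is the assertion.
\end{proof}

Finally, the functional equation
$\eta(e^{-2\pi/t})=\sqrt t\,\eta(e^{-2\pi t})$ implies
$f(e^{-2\pi/(15t)})=15t^2f(e^{-2\pi t})$. The substitution $s=1/(45t)$
therefore gives
\begin{equation*}
\int_0^\infty f(e^{-6\pi s})\,\frac{\d s}{s}
=15\int_0^\infty f(e^{-2\pi t})\,t\,\d t
=\frac{15}{4\pi^2}L(E_{15},2).
\end{equation*}
Together with \eqref{mP} and \eqref{Lint}, this proves the theorem of Rogers
and Zudilin.

\begin{maintheorem}
For an elliptic curve $E_{15}$ over $\mathbb Q$ of conductor $15$,
\begin{equation*}
L(E_{15},2)=\frac{4\pi^2}{15}\,\m(1+X+X^{-1}+Y+Y^{-1}).
\end{equation*}
\end{maintheorem}

%==================================================
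\section{Conclusion}

The proof is short partly because it is tailored to one polynomial. The
computation in Proposition~\ref{swap} is, in substance, an instance of the
general regulator formulas of \cite{Zu} and~\cite{Br}, and it does not
replace them for other purposes. Like those formulas, it depends on a
parameterization by modular units.

The argument of Section~\ref{sec3} may be useful elsewhere. It needs only a
ray along which one coordinate avoids the branch cuts of the other and
approaches the unit torus. It would be interesting to know for which of
Boyd's other polynomials~\cite{Bo} an estimate as simple as~\eqref{sector}
provides such a ray.

\end{document}
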